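\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{expl}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\begin{document}

\title{A short proof of Schnol's theorem for massless Dirac operators
with scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schmidt and Umeda proved that an energy at which the massless Dirac equation
has a non-trivial, polynomially bounded solution belongs to the spectrum,
assuming only that the potential is locally square-integrable.
We give a proof of a few lines, based on the observation that the solution,
damped by a slowly decaying exponential, is an approximate eigenfunction.
The argument applies to every self-adjoint extension of the minimal operator,
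and it bounds the distance to the spectrum by the exponential growth rate of
the solution. We also derive their three criteria for the spectrum to fill
the real line from a single estimate.
\end{abstract}

\section{Introduction}

This note is concerned with the Dirac expression
\begin{equation*}
\tau = -i\,A\cdot\nabla + q(x)
\;\;\mbox{ in }\;
{\mathsf L}^2({\mathbb R}^d;{\mathbb C}^{\nu}),
\qquad d\in\{2,3\},\quad \nu=2^{d-1},
\end{equation*}
where $q\in{\mathsf L}^2_{loc}({\mathbb R}^d;{\mathbb R})$.
Here $A=(\sigma_1,\sigma_2)$ if $d=2$ and $A=(\alpha_1,\alpha_2,\alpha_3)$
if $d=3$, with
\begin{equation*}
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\alpha_j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix}.
\end{equation*}
For $v\in{\mathbb R}^d$, the matrix $A\cdot v=\sum_j v_jA_j$ is Hermitian and
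traceless, with square $|v|^2I$. In particular,
\begin{equation}\label{eq:cliff}
|(A\cdot v)z|=|v|\,|z| \qquad (v\in{\mathbb R}^d,\ z\in{\mathbb C}^\nu).
\end{equation}
Throughout, $H_d$ denotes an arbitrary self-adjoint extension of
$\tau|_{C_0^\infty({\mathbb R}^d;{\mathbb C}^\nu)}$, and $\Vert\cdot\Vert$ is
the ${\mathsf L}^2$ norm. On locally bounded functions, $\tau$ acts in the
sense of distributions.

Our main aim is a simple proof of Schnol's theorem for $H_d$, due to Schmidt
and Umeda \cite[Theorems 3.1 and 3.2]{SU}: if $\tau f=\lambda f$ has a
non-trivial, polynomially bounded solution, then $\lambda\in\sigma(H_d)$.
They consider self-adjoint realizations whose domain contains
${\mathsf H}^1\cap\mbox{\rm Dom}(q)$. This space contains $C_0^\infty$, so all
these realizations are included here. The proof is given in Section 2.
As a by-product, we obtain in Section 3 their sufficient conditions for
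$\sigma(H_d)={\mathbb R}$ \cite[Theorems 4.1--4.3]{SU}.

\medskip

For Schr\"odinger operators, the theorem goes back to Schnol \cite{Schnol} and
was rediscovered by Simon \cite{Simon}. The usual proof
\cite[Theorem 2.9]{CFKS} cuts the solution off outside a ball. The resulting
error lives on a surrounding shell, and one has to find radii at which the
shell carries little mass compared with the ball. Schmidt and Umeda follow
this plan. They use elliptic regularity to place the truncated solution in the
operator domain, and treat $f\in{\mathsf L}^2$ and $f\notin{\mathsf L}^2$
separately. In the latter case they obtain the radii by contradiction,
iterating a growth inequality over dyadic scales. A selection of radii also
underlies the versions for Dirichlet forms and graphs; see
\cite[Lemma 4.2]{BMLS} and \cite[Lemma 4.9]{HK}, and \cite{BD} for a general
framework. For one-dimensional Dirac operators, there is a different proof
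using a Combes--Thomas estimate and Wronskians \cite[Theorem 2.4]{EFGL}.

We multiply the solution by a weight $w$ with $|\nabla w|\le\varepsilon w$.
As $\tau$ is of first order, the error is then at most $\varepsilon|wf|$
{\it at every point}. Hence there are no masses of different regions to
compare, and the growth lemma, the choice of radii and the case distinction all
disappear. Ellipticity is not used either. The only tools are the product rule,
mollification and the bound $\Vert(H_d-\lambda)u\Vert\ge
\dist(\lambda,\sigma(H_d))\Vert u\Vert$.

These ingredients are classical. Mollifiers were used to identify weak and
strong extensions by Friedrichs \cite{Fr}. Exponential weights are familiar
from Combes and Thomas \cite{CT} and, as test functions, from Brooks' bound on
the bottom of the essential spectrum in terms of volume growth \cite{Br}.
The closest computation we know is that of Chen and Xiong
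\cite[Section 5]{CX}, who reprove Brooks' theorems by inserting an exponential
times a cut-off function into a spectral gap inequality. Our contribution is
to apply this device to eigensolutions of the Dirac equation.

\section{Schnol's theorem}

We treat both dimensions together and prove the theorem in a quantitative form.

\begin{thm}\label{th:schnol}
Let $q\in{\mathsf L}^2_{loc}({\mathbb R}^d;{\mathbb R})$ and
$\lambda\in{\mathbb R}$, and let $f$ be a non-zero element of
${\mathsf L}^\infty_{loc}({\mathbb R}^d;{\mathbb C}^\nu)$ with
$\tau f=\lambda f$. If $\varepsilon>0$ and
$e^{-\varepsilon|x|}f\in{\mathsf L}^2$, then
\begin{equation}\label{eq:dist}
\dist(\lambda,\sigma(H_d))\le\varepsilon.
\end{equation}
In particular, if $f$ is polynomially bounded, then $\lambda\in\sigma(H_d)$.
\end{thm}

From now on we write $\delta:=\dist(\lambda,\sigma(H_d))$. The following lemma
allows us to use non-smooth test functions.

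\begin{lem}\label{lem:test}
If $u$ is bounded, measurable and compactly supported, and
$(\tau-\lambda)u\in{\mathsf L}^2$, then
$\delta\Vert u\Vert\le\Vert(\tau-\lambda)u\Vert$.
\end{lem}

\noindent
{\bf Proof.}
For $u\in C_0^\infty$, this follows from the spectral theorem for $H_d$.
In general, $qu\in{\mathsf L}^2$, and hence $A\cdot\nabla u\in{\mathsf L}^2$.
The standard mollifications $u_n=\rho_n*u\in C_0^\infty$ therefore satisfy
$u_n\to u$ and $A\cdot\nabla u_n=\rho_n*(A\cdot\nabla u)\to A\cdot\nabla u$ in
${\mathsf L}^2$. They are uniformly bounded, are supported in a fixed ball and
tend to $u$ almost everywhere, so $qu_n\to qu$ in ${\mathsf L}^2$ by dominated
convergence. Thus the inequality passes from $u_n$ to $u$.
$\;\blacksquare$

\medskip
\noindent
{\bf Proof of Theorem \ref{th:schnol}.}
Let $w(x):=\exp(-\varepsilon\sqrt{1+|x|^2}\,)$. Then $0<\Vert wf\Vert<\infty$
and $|\nabla w|\le\varepsilon w$. Fix
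$\chi\in C_0^\infty({\mathbb R}^d;[0,1])$ with $\chi(0)=1$, and put
$w_n(x):=\chi(x/n)\,w(x)$ and $C:=\sup|\nabla\chi|$. By the product rule,
\begin{equation*}
(\tau-\lambda)(w_nf)=-i(A\cdot\nabla w_n)f,
\qquad
|\nabla w_n|\le(\varepsilon+C/n)\,w.
\end{equation*}
Lemma \ref{lem:test} and (\ref{eq:cliff}) now give
\begin{equation*}
\delta\,\Vert w_nf\Vert\le(\varepsilon+C/n)\,\Vert wf\Vert.
\end{equation*}
As $n\to\infty$, $\Vert w_nf\Vert\to\Vert wf\Vert$ by dominated convergence,
and so $\delta\le\varepsilon$. If $f$ is polynomially bounded, this holds for
every $\varepsilon>0$. Then $\delta=0$, and $\lambda$ lies in the closed set
$\sigma(H_d)$.
$\;\blacksquare$

\begin{rem}\label{rem:matrix}
{\rm
The conclusion $\lambda\in\sigma(H_d)$ equally follows for locally bounded
solutions which are subexponentially bounded in the sense of \cite{BMLS},
{\it i.e.\/} $e^{-\varepsilon|x|}f\in{\mathsf L}^2$ for all $\varepsilon>0$.
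Moreover, both proofs above remain valid word for word if $q$ is a Hermitian
matrix with entries in ${\mathsf L}^2_{loc}$, so mass terms and magnetic
potentials are allowed.
}
\end{rem}

Estimates of the type (\ref{eq:dist}) have long been known for Schr\"odinger
operators; see \cite{Gl}. In the class of potentials of Remark
\ref{rem:matrix}, the bound (\ref{eq:dist}) is sharp.

\begin{expl}
{\rm
Let $d=2$ and $q=m\sigma_3$ with a constant $m>0$, so that
$\sigma(H_2)={\mathbb R}\setminus(-m,m)$. The function
$f(x)=e^{mx_1}(1,-i)^{T}$ solves $\tau f=0$, and
$e^{-\varepsilon|x|}f\in{\mathsf L}^2$ for every $\varepsilon>m$.
Thus (\ref{eq:dist}) gives $\dist(0,\sigma(H_2))\le m$, which is the exact
value.
}
\end{expl}

\section{Spectra of \boldmath $H_d$}

We return to scalar potentials. Lemma \ref{lem:test} also shows that the
spectrum has no gaps if, on a sequence of large balls, $q$ times a unit vector
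is close to a gradient. The test functions are modulated plane waves, as in
\cite[Section 4]{SU}. Here the phase is arbitrary and need not be smooth, so one
computation covers all the cases considered there.

In this section, $B_n\subset{\mathbb R}^d$ are open balls with centres $a_n$
and radii $r_n\to\infty$, and $k_n\in{\mathbb R}^d$ are unit vectors.

\begin{thm}\label{th:phase}
Let $q\in{\mathsf L}^2_{loc}({\mathbb R}^d;{\mathbb R})$. If there are
$S_n\in{\mathsf H}^1_{loc}(B_n;{\mathbb R})$ with
\begin{equation}\label{eq:phase}
E_n:=r_n^{-d}\int_{B_n}|q\,k_n-\nabla S_n|^2\,dx\to0
\qquad(n\to\infty),
\end{equation}
then $\sigma(H_d)={\mathbb R}$.
\end{thm}

\noindent
{\bf Proof.}
Let $\lambda\in{\mathbb R}$. As $A\cdot k_n$ is traceless with square $I$,
there is a unit spinor $\phi_n$ with $(A\cdot k_n)\phi_n=\phi_n$. On $B_n$, put
$F_n(x):=e^{i(\lambda x\cdot k_n-S_n(x))}\phi_n$. Then $|F_n|=1$ and
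$(A\cdot k_n)F_n=F_n$, so the chain rule for Sobolev functions yields
\begin{equation*}
(\tau-\lambda)F_n
=A\cdot(\lambda k_n-\nabla S_n)F_n+(q-\lambda)F_n
=A\cdot(q\,k_n-\nabla S_n)F_n.
\end{equation*}
Take a real-valued $\chi\in C_0^\infty(\{|x|<1\})$ with $\Vert\chi\Vert=1$,
and let $\chi_n(x):=r_n^{-d/2}\chi((x-a_n)/r_n)$. The function $\chi_nF_n$,
extended by zero, has norm $1$. By Lemma \ref{lem:test}, the product rule and
(\ref{eq:cliff}),
\begin{equation*}
\delta\le\Vert(\tau-\lambda)(\chi_nF_n)\Vert
\le r_n^{-1}\Vert\nabla\chi\Vert+\Vert\chi\Vert_\infty\,E_n^{1/2}\to0
\qquad(n\to\infty).
\end{equation*}
Hence $\lambda\in\sigma(H_d)$.
$\;\blacksquare$

\medskip

The three parts of the next statement are Theorems 4.1, 4.2 and 4.3 of
\cite{SU}, together with their two-dimensional analogues. The balls are not
required to be disjoint.

\begin{cor}
Let $q\in{\mathsf L}^2_{loc}({\mathbb R}^d;{\mathbb R})$, and suppose that
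$r_n^{-d}\int_{B_n}|q-q_n|^2\,dx\to0$, where the functions $q_n$ have one of
the following forms.
\begin{itemize}
\item[{\rm (a)}]
$q_n(x)=\eta_n((x-a_n)\cdot k_n)$ with
$\eta_n\in{\mathsf L}^2((-r_n,r_n);{\mathbb R})$.
\item[{\rm (b)}]
$q_n(x)=\eta_n(x\cdot k_n+\varphi_n(x))$ with
$\eta_n\in C^\infty({\mathbb R};{\mathbb R})$,
$\varphi_n\in C^\infty(B_n;{\mathbb R})$ and
$r_n^{-d}\int_{B_n}|q_n\nabla\varphi_n|^2\,dx\to0$.
\item[{\rm (c)}]
$q_n$ is the mean value of $q$ over $B_n$.
\end{itemize}
Then $\sigma(H_d)={\mathbb R}$.
\end{cor}

\noindent
{\bf Proof.}
Let $\xi_n(t):=\int_0^t\eta_n$. In case (a), take
$S_n(x):=\xi_n((x-a_n)\cdot k_n)$. Fubini's theorem, in coordinates with first
axis $k_n$, shows that $S_n\in{\mathsf H}^1(B_n)$ and $\nabla S_n=q_nk_n$.
In case (b), take $S_n(x):=\xi_n(x\cdot k_n+\varphi_n(x))$, so that
$\nabla S_n=q_nk_n+q_n\nabla\varphi_n$. In both cases (\ref{eq:phase}) holds,
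and Theorem \ref{th:phase} applies. Finally, (c) is case (a) with constant
$\eta_n$.
$\;\blacksquare$

\end{document}
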